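\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\N}{\mathbf N}
\newcommand{\co}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\bh}{\mathbf h}
\newcommand{\bt}{\mathbf t}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Norm}{\mathrm{Norm}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\alg}{\mathrm{alg}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
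\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{BigTheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}
\renewcommand{\theBigTheorem}{\Alph{BigTheorem}}

\begin{document}

\title{A short proof of the Iwasawa theoretic Gross--Zagier theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Howard's formula for the cyclotomic derivative of the two-variable $p$-adic $L$-function in terms of $p$-adic heights of Heegner points. The formula is read off from the asymptotics of a single sequence of heights, formed using only Hecke operators at split primes.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $p$ be an odd prime, and regard $\Q^\alg$ as a subfield of both $\C$ and $\Q_p^\alg$. Let $f\in S_2(\Gamma_0(N))$ be a normalized newform such that $p\nmid N$ and $a_p(f)$ is a $p$-adic unit. Let $K$ be an imaginary quadratic field with odd discriminant $D$ and character $\epsilon$, in which $p$ and all prime factors of $N$ split. Choose a finite extension $\cB$ of $\Q_p$ containing the coefficients of $f$, with ring of integers $\cA$, and write $\alpha\in\cA^\times$ for the unit root of $X^2-a_p(f)X+p$.

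Put $\co_s=\Z+p^s\co_K$, denote its ring class field by $H_s$, and put $H_\infty=\bigcup H_s$. Choose a topological generator $\gamma_0$ of $\Gamma=1+p\Z_p$. The $p$-adic $L$-function of Hida and Perrin-Riou, recalled in \S\ref{L section}, has an expansion
$$
\cL_f=\cL_{f,0}+\cL_{f,1}\cdot(\gamma_0-1)+\cdots,
\qquad \cL_{f,k}\in\cA[[\Gal(H_\infty/K)]]\otimes_\cA\cB,
$$
in which $\cL_{f,0}=0$.

Write $X=X_0(N)$ and $J=J_0(N)$. Choose Heegner points $h_s\in X(H_s)$, so that $h_s$ is a cyclic $N$-isogeny between curves with endomorphism ring $\co_s$, in such a way that $h_{s-1}$ is the quotient of $h_s$ by its $p\co_{s-1}$-torsion. Let $h_{s,f}$ be the component of $(h_s)-(\infty)$ in the $f$-eigenspace $J(H_s)_f$ of $J(H_s)\otimes\cB$. The points
$$
z_s=\alpha^{-s}\big(h_{s,f}-\alpha^{-1}h_{s-1,f}\big)\quad(s>0),
\qquad
z_0=\frac{2}{|\co_K^\times|}\prod_{\mathfrak p\mid p}
\big(1-\alpha^{-1}\mathrm{Frob}_{\mathfrak p}\big)h_{0,f}
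$$
of \cite{BD} satisfy $\Norm_{H_{s+1}/H_s}z_{s+1}=z_s$. Let $z_s^\vee$ correspond to $z_s$ under the principal polarization $J\cong J^\vee$, and let $\kappa_s\in\Gal(H_s/K)$ be the Artin symbol of $\fd_s=\sqrt D\co_K\cap\co_s$. Our purpose is to reprove the main theorem of \cite{How}.

\begin{BigTheorem}[Howard]\label{A}
For every $s\ge0$ and every character $\eta$ of $\Gal(H_s/K)$,
$$
\eta(\kappa_s)\log_p(\gamma_0)\cdot\cL_{f,1}(\eta)
=\sum_{\sigma\in\Gal(H_s/K)}\eta(\sigma)\langle z_s^\vee,z_s^\sigma\rangle_{J,H_s}.
$$
\end{BigTheorem}

\begin{Rem}
The height pairing is that of \S\ref{height section}. It can depend on choices above $p$, and we allow any of them. The hypothesis $D\ne-3$ made in \cite{How} will not be needed.
\end{Rem}

When $f$ has rational coefficients, let $\phi:X\to E$ parametrize an elliptic curve attached to $f$, with induced maps $\phi_*:J\to E$ and $\phi^*:E^\vee\to J^\vee$. Put $y_s=\phi_*z_s$, and define $y_s^\vee\in E^\vee(H_s)\otimes\Q_p$ by $\phi^*y_s^\vee=z_s^\vee$. Theorem \ref{A} then yields the formula conjectured by Mazur and Rubin \cite[Conjecture 9]{MR}.

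\begin{BigTheorem}[Howard]\label{B}
With $\kappa=\varprojlim\kappa_s$, the following holds in $\Z_p[[\Gal(H_\infty/K)]]\otimes\Q_p$:
$$
\kappa\cdot\log_p(\gamma_0)\cdot\cL_{f,1}
=\varprojlim_s\sum_{\sigma\in\Gal(H_s/K)}\langle y_s^\vee,y_s^\sigma\rangle_{E,H_s}\cdot\sigma .
$$
\end{BigTheorem}

Perrin-Riou \cite{PR} proved Theorem \ref{A} for $s=0$ by adapting the method of Gross and Zagier \cite{GZ}, and Howard extended her argument to all $s$. Disegni \cite{Dis1,Dis2} has proved much more general formulas in the framework of Yuan, Zhang and Zhang \cite{YZZ}. A different route passes through Beilinson--Flach elements, their reciprocity laws, and Euler system bounds. In this way Castella \cite{Cas} obtains a version of Theorem \ref{B} up to a unit. B\"uy\"ukboduk and Neamti \cite{BN} obtain formulas in families when $p\nmid 6h_K$, up to a constant which they determine under a nonvanishing hypothesis. Both papers assume a large Galois image.

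The proof below descends from those of Perrin-Riou and Howard. Like Howard's, it starts from Perrin-Riou's heights, her $q$-expansion of the kernel defining $\cL_f$, and classical facts on elliptic curves and formal groups. These inputs are stated in Theorem \ref{classical} and Propositions \ref{kernel}, \ref{heights} and \ref{norms}. We keep the normalizations of \cite{How}, including its reading of two misprints in \cite{PR}, but use none of its lemmas. The argument dispenses with supersingular quasi-canonical liftings, the bad fibers of $X_0(N)$, Eichler orders and their optimal embeddings, the counting of ideals by genus, and intersection theory above $p$. It also constructs no modular forms out of heights.

\subsection{Outline of the argument}

Fix $s>0$ and $\sigma\in\Gal(H_s/K)$. For $i\le s$ and $r\ge0$ define divisors on $X_{/H_s}$ by
$$
\bc_i=(h_i)-(0),\qquad \bh_r=\big(\Norm_{H_{s+r}/H_s}h_{s+r}\big)^\sigma,
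\qquad \bd_r=\bh_r-p^r(\infty).
$$
We choose a Hecke operator $\bt$ which projects onto $f$, and let $r\to\infty$ in the height
\begin{equation}\label{sequence}
S(r)=\langle\bt\bc_s,\bd_r\rangle_X-\langle\bt\bc_{s-1},\bd_{r-1}\rangle_X .
\end{equation}
The divisors and the combination are Howard's. For the use of a projector in the first variable, see the account of Perrin-Riou's method in \cite[\S1.1]{Dis2}. Three observations shorten the calculation.

First, $\bt$ can be built from primes which split in $K$ (Lemma \ref{projector}). At a supersingular prime every isogeny that occurs is then \'etale, and the hard case of the Gross--Zagier intersection calculation never arises. That split primes suffice to separate eigenforms is familiar in other contexts; compare \cite{Ram}.

Second, after summing over Galois conjugates these isogenies are counted by Hilbert's Theorem 90, and the answer is a product of local factors which is visibly Perrin-Riou's coefficient (\S\ref{count section}). This is an elementary instance of the local methods of \cite{Kud,Zha,How2}. The notion of an unstable isogeny, and the criterion for instability, come from \cite{How}.

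Third, the local heights above $Np$ need not be evaluated. Their sum is $\alpha^r\mathcal E+o(1)$, where $\mathcal E$ measures the failure of Theorem \ref{A}, so it suffices to show that they have finitely many limit points. Above $N$ this holds because residue degrees grow in the tower (\S\ref{split section}). Above $p$ we follow Perrin-Riou and Howard in using universal norms and in comparing two Heegner points with the same reduction, but the comparison now takes only Weierstrass preparation (\S\ref{p section}).

\subsection{Notation}

Until the end of \S\ref{p section} we keep $s>0$ and $\sigma$ fixed, and put
$$
\co=\co_s,\qquad \theta=p^s\sqrt D,\qquad \Delta=\theta^2 .
$$
Then $\co^\times=\{\pm1\}$, and $\co=\Z[\omega]$ with $\omega-\bar\omega=\theta$. When $q$ denotes a prime, $\co_q=\co\otimes\Z_q$ and $K_q=K\otimes\Q_q$, and $(\ ,\ )_q$ is the Hilbert symbol. Norms of elements and ideals are written $\N$.

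Artin symbols are arithmetic. Let $\fa$ be a proper integral $\co$-ideal with Artin symbol $\sigma$ whose norm $A$ is prime to $\Delta$. The number of proper integral ideals of norm $k$ in the class of $\fa$ is $r_\fa(k)$; by complex conjugation, $r_\fa=r_{\fa^{-1}}$.

A positive integer is called \emph{split} if its prime factors split in $K$ and do not divide $Np$. The symbol $o(1)$ denotes a sequence tending $p$-adically to $0$ as $r\to\infty$. We enlarge $\cB$ so that it contains all Hecke eigenvalues in $M_2(\Gamma_0(Np))$.

\section{Background on elliptic curves}

\subsection{The tower of Heegner points}

We view a noncuspidal point of $X$ as an elliptic curve with a cyclic subgroup of order $N$. Isogenies between such pairs are required to have degree prime to $N$ and to respect the subgroups.

The extension $H_\infty/K$ is unramified outside $p$, and $H_{s+r}/H_s$ has degree $p^r$ and is totally ramified above $p$. If $h$ is a conjugate of $h_i$ with $i>0$, let $Z(h)$ be its $p\co_{i-1}$-torsion, a subgroup of order $p$. The standard relation
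$$
T_ph_i=h_{i-1}+\Norm_{H_{i+1}/H_i}h_{i+1}
$$
of \cite[\S3]{PRb} says that dividing by $Z(h_i)$ lowers the conductor, while the other $p$ subgroups of order $p$ give the conjugates of $h_{i+1}$ over $H_i$. Hence a chain of $p$-isogenies without backtracking which begins by raising the conductor continues to raise it, and
\begin{equation}\label{tower}
\bh_r=\sum_Y\,(h_s^\sigma/Y),
\end{equation}
where $Y$ runs over the subgroups of order $p^r$ which do not contain $Z(h_s^\sigma)$.

\subsection{Reduction and lifting}

For a prime $\ell$ which does not split in $K$, let $W$ be the ring of integers of the completed maximal unramified extension of $K_\ell$. Let $\pi$ be a uniformizer of $K_\ell$, and put $W_k=W/\pi^k$ for $k\ge1$. After a $K$-embedding of $H_\infty$ into $W[1/\ell]$ is chosen, $h_s$ is represented by an elliptic curve over $W$ with an action of $\co$; see \cite{ST} or \cite[\S2]{Con}.

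\begin{Thm}\label{classical}\
\begin{enumerate}
\item \emph{(Deuring; \cite[Ch.~13]{Lang}.)} Consider a curve in characteristic $0$ whose endomorphism ring is the order of $K$ of conductor $\ell^kc$, with $\ell\nmid c$. If $\ell$ splits in $K$, its reduction above $\ell$ is ordinary, with endomorphism ring of conductor $c$. Otherwise the endomorphism algebra $B$ of the reduction is the quaternion algebra ramified at $\ell$ and $\infty$.

\item \emph{(Serre--Tate; \cite[Theorem 2.1]{Katz}.)} An ordinary curve $\bar E$ over $\mathbf F_p^\alg$ has a universal deformation over a power series ring in one variable $T$ over the Witt vectors. An endomorphism with components $(a_1,a_2)$ in $\End(\bar E)\otimes\Z_p=\Z_p\times\Z_p$ lifts exactly where $(1+T)^{a_1}=(1+T)^{a_2}$.

\item \emph{(Serre--Tate, Gross; \cite[Theorem 1.2.1]{Katz}, \cite[Proposition 3.3]{Gr}.)} Let $\ell$ be nonsplit. A homomorphism between the reductions of two elliptic curves over $W$ lifts to $W_k$ if and only if it lifts on $\ell$-divisible groups. For a curve over $W$ with an action of $\co$, the $\ell$-divisible group over $W_k$ has endomorphism ring $\co_\ell+\pi^{k-1}R$, where $R$ is the maximal order of $B\otimes\Q_\ell$.

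\item \emph{(\cite[Proposition III.6.1]{GZ}, \cite[Theorem 4.1]{Con}.)} Let $\ell$ be nonsplit. If two distinct sections of the smooth curve $X_{/W}$ come from pairs $P,P'$ over $W$, their intersection number is $\frac12\sum_{k\ge1}|\mathrm{Isom}_{W_k}(P',P)|$.
\end{enumerate}
\end{Thm}

\section{The $p$-adic $L$-function}\label{L section}

\subsection{Hida's functional}

Let $\mathcal M$ be the completion of $\bigcup_kM_2(\Gamma_0(Np^k),\cA)$ for the supremum norm on $q$-expansions. It carries the operator $U$, given by $a_m(Ug)=a_{mp}(g)$, and Hida's projector $e^\ord=\lim U^{k!}$, whose image lies in level $Np$ \cite{Hida}. In that level the $f$-eigenspace of the $T_q$ with $q\nmid Np$ has the basis
$$
f_0=f(z)-p\alpha^{-1}f(pz),\qquad f_1=f(z)-\alpha f(pz),
$$
with $U$-eigenvalues $\alpha$ and $p/\alpha$. For $g\in\mathcal M$ define $l_f(g)\in\cB$ by requiring that $l_f(g)f_0$ be the component of $e^\ord g$ in this eigenspace, and put
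$$
L_f=(1-p\alpha^{-2})(1-\alpha^{-2})\,l_f .
$$

\begin{Lem}\label{projector}
There is a finite sum $\bt=\sum t_mT_m$ over split integers $m$, with $t_m\in\cB$, which acts on $J(H_s)\otimes\cB$ as the projection onto $J(H_s)_f$, and such that for all $g\in\mathcal M$
\begin{equation}\label{limit}
\sum_mt_m\,a_{mp^r}(g)=\alpha^r\,l_f(g)+o(1).
\end{equation}
\end{Lem}

\begin{proof}
The $T_q$ with $q\nmid Np$ are simultaneously diagonalizable on $M_2(\Gamma_0(Np),\cB)$. Each eigensystem is given by the Frobenius traces of a semisimple Galois representation $V$ unramified outside $Np$. Suppose that it agrees with the system of $f$ at all split $q$. By Chebotarev's theorem,
$$
V\oplus(V\otimes\epsilon)\cong V_f\oplus(V_f\otimes\epsilon).
$$
Taking invariants under inertia at a prime dividing $D$ gives $V\cong V_f$. Hence some polynomial $\bt$ in the $T_q$ with $q$ split is the projector onto $\cB f_0+\cB f_1$. On $S_2(\Gamma_0(N),\cB)$ it is the idempotent of $f$, which proves the claim about $J$.

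We have $U^r(g-e^\ord g)\to0$. This is clear at each finite level, and it extends to $\mathcal M$ because $U$ and $e^\ord$ do not increase norms. The left side of (\ref{limit}) is therefore $a_1(\bt U^re^\ord g)+o(1)$, and $\bt U^re^\ord g=\alpha^rl_f(g)f_0$.
\end{proof}

\subsection{Perrin-Riou's kernel}

Fix an integer $c$ prime to $Dp$ with $c\epsilon(c)\not\equiv1\pmod p$, and let $\Phi_\sigma^c$ be the $\mathcal M$-valued measure on $\Z_p^\times$ constructed in \cite[\S2.2.3]{PR}. For characters $\eta$ of $\Gal(H_s/K)$ and $\psi$ of $\Gamma$, the latter viewed on $\Z_p^\times$ through the projection $\langle\ \rangle:\Z_p^\times\to\Gamma$, the $p$-adic $L$-function is defined by
\begin{equation}\label{L def}
\cL_f(\eta,\psi)=\frac1{1-c\epsilon(c)\psi(c)^{-2}}\sum_\sigma\eta(\sigma)\,
L_f\Big(\int\psi\,d\Phi_\sigma^c\Big).
\end{equation}
Put $G_\sigma=(1-c\epsilon(c))^{-1}\int\log_p\,d\Phi_\sigma^c\in\mathcal M$.

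Let $n>0$ be prime to $p$. For a positive divisor $d$ of $n$, factor $D=D_1D_2$ into discriminants with $|D_2|=\gcd(d,D)$. Set
$$
\epsilon_\fa(n,d)=\Big(\frac{D_1}{d}\Big)\Big(\frac{D_2}{-Nn/d}\Big)\Big(\frac{D_2}{A}\Big)
$$
if $\gcd(d,n/d,D)=1$, and $\epsilon_\fa(n,d)=0$ otherwise. The last factor is the value of a genus character, so it depends only on the class of $\fa\co_K$. Finally set
$$
\sigma'_\fa(n)=\sum_{d\mid n}\epsilon_\fa(n,d)\log_p(n/d^2).
$$

\begin{Prop}[Perrin-Riou]\label{kernel}
If $m>0$ is divisible by $p$, then $a_m(\int d\Phi^c_\sigma)=0$ and
$$
a_m(G_\sigma)=-\sum_{n>0,\ p\nmid n}r_{\fa\fd_s}(m|D|-nN)\,\sigma'_\fa(n).
$$
\end{Prop}

These are Remarque 3.19 and Proposition 3.18 of \cite{PR}, with the sign and the ideal $\fd_s$ read as in \cite[\S2]{How}.

By (\ref{limit}) the first assertion gives $L_f(\int d\Phi_\sigma^c)=0$, whence $\cL_{f,0}=0$. Putting $\psi=\langle\ \rangle^t$ in (\ref{L def}) and differentiating at $t=0$ now gives
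\begin{equation}\label{derivative}
\log_p(\gamma_0)\cdot\cL_{f,1}(\eta)=\sum_\sigma\eta(\sigma)L_f(G_\sigma).
\end{equation}
The ideals $\fd_s^2$ and $\fd_s\co_K$ are principal, so the second assertion gives, for all $M>0$,
\begin{equation}\label{u def}
u(M):=-a_{Mp^{2s}}(G_{\sigma\kappa_s})=\sum_{n>0,\ p\nmid n}r_\fa(M|\Delta|-nN)\,\sigma'_\fa(n).
\end{equation}

\subsection{Factoring the coefficients}

Let $\Diff(n)$ be the set of primes $q$ with $(-nNA,D)_q=-1$. It depends on $\fa$ only through its class, and has odd cardinality by the product formula. It contains no split prime, and contains an inert prime $q$ exactly when $\ord_q(n)$ is odd. For $q\notin\Diff(n)$ and $\ell\in\Diff(n)$ put
$$
w_q(n)=\begin{cases}\ord_q(n)+1&\text{if }\epsilon(q)=1\\ 2&\text{if }q\mid\gcd(n,D)\\ 1&\text{otherwise,}\end{cases}
\qquad
\nu_\ell(n)=\begin{cases}\frac12(\ord_\ell(n)+1)&\text{if }\epsilon(\ell)=-1\\ \ord_\ell(n)&\text{if }\epsilon(\ell)=0.\end{cases}
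$$
The next lemma is a form of \cite[Proposition IV.4.6]{GZ}.

\begin{Lem}\label{factor}
Suppose that $p\nmid n$ and $r_\fa(M|\Delta|-nN)\neq0$. Then every prime in $\Diff(n)$ divides $n$. If $\Diff(n)=\{\ell\}$ then
$$
\sigma'_\fa(n)=2\nu_\ell(n)\log_p(\ell)\prod_{q\ne\ell}w_q(n),
$$
and if $|\Diff(n)|>1$ then $\sigma'_\fa(n)=0$.
\end{Lem}

\begin{proof}
By hypothesis $A(M|\Delta|-nN)$ is a norm from $K$. If $q\mid D$ and $q\nmid n$, it follows that $-nNA$ is a nonzero square modulo $q$. This proves the first claim.

Suppose $\epsilon_\fa(n,d)\ne0$. Then $d=d_1d_2$, with $d_1$ prime to $D$ and $d_2=\prod_{q\mid D_2}q^{\ord_q(n)}$. By the product formula, $(\frac{D_1}{d_2})=\prod_{q\mid D_1}(d_2,D)_q=\prod_{q\mid D_2}(d_2,D)_q$. Therefore
$$
\epsilon_\fa(n,d)=\epsilon(d_1)\Big(\frac{D_1}{d_2}\Big)\Big(\frac{D_2}{-nNA/d_2}\Big)
=\epsilon(d_1)\prod_{q\mid D_2}(-nNA,D)_q .
$$
Writing $d^t=1+t\log_p d$ in $\Q_p[t]/(t^2)$, we obtain
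$$
\sum_{d\mid n}\epsilon_\fa(n,d)\,d^t
=\prod_{q\mid n,\ q\nmid D}\ \sum_{i=0}^{\ord_q(n)}\epsilon(q)^iq^{it}
\ \cdot\prod_{q\mid\gcd(n,D)}\big(1+(-nNA,D)_q\,q^{\ord_q(n)t}\big).
$$
The factor at $q\notin\Diff(n)$ has constant term $w_q(n)$, and the factor at $\ell\in\Diff(n)$ equals $-\nu_\ell(n)\log_p(\ell)\,t$. The product thus has no constant term, so $\sigma'_\fa(n)$ is $-2$ times its coefficient of $t$.
\end{proof}

Consequently $u(M)=\sum_\ell u_\ell(M)$, where $\ell$ runs over the nonsplit primes and $u_\ell(M)$ is the part of the sum (\ref{u def}) on which $\Diff(n)=\{\ell\}$.

\section{$p$-adic heights}\label{height section}

\subsection{Local symbols}

Let $F$ be one of the fields $H_i$. For a finite place $v$ of $F$ define $\rho_v:F_v^\times\to\Z_p$ by $\rho_v=\log_p\N(v)\cdot\ord_v$ if $v\nmid p$, and by $\rho_v=-\log_p\circ\,\Norm_{F_v/\Q_p}$ if $v\mid p$.

Let $V$ be an abelian variety over $F$ with good reduction above $p$. Perrin-Riou \cite[\S4]{PR} defines local symbols $\langle C,C'\rangle_v\in\Q_p$ between an algebraically trivial divisor and a disjoint zero-cycle of degree zero. Their sum over $v$ is the height pairing
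$$
\langle\ ,\ \rangle_{V,F}:V^\vee(F)\times V(F)\to\Q_p .
$$
Any choices above $p$ are made compatibly in the tower, as in \cite{How}. In particular $\langle a,b\rangle_{J,H_1}=\langle\Norm_{H_1/H_0}a,b\rangle_{J,H_0}$ for $b\in J(H_0)$.

Pulling back along $X\to J$ gives local symbols on disjoint divisors of degree zero on $X$. For $F=H_s$ we write $\langle\ ,\ \rangle_X$ for their sum. All pairings are extended $\cB$-bilinearly. We use the following properties from \cite[\S4]{PR}; for (b) see also \cite{Gr2}.

\begin{Prop}[N\'eron, Perrin-Riou]\label{heights}
The local symbols on $V$ and on $X$ are biadditive, and satisfy the following.
\begin{enumerate}
\item For a rational function $g$ one has $\langle\mathrm{div}\,g,C'\rangle_v=\rho_v(g(C'))$.

\item For $v\nmid p$ they are $\log_p\N(v)$ times N\'eron's symbols. Thus they are functorial in $V$, and on $X$
$$
\langle C,C'\rangle_v=\log_p\N(v)\cdot(\widehat C\cdot\overline{C'}).
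$$
The intersection is taken on any regular proper model, $\overline{C'}$ is the closure of $C'$, and $\widehat C$ is an extension of $C$ with rational coefficients which is orthogonal to all vertical divisors.

\item For $v\mid p$, let $L_n$ be the $n$th layer of the cyclotomic $\Z_p$-extension of $L=F_v$. There is an $n_0$ such that $\langle\Norm_{L_n/L}C,C'\rangle_v\in p^{n-n_0}\Z_p$ for all $n\ge0$, all $C$ over $L_n$, and all $C'$ over $L$ for which the symbol is defined.

\item The pairing $\langle\ ,\ \rangle_X$ depends only on divisor classes, the $T_m$ with $(m,N)=1$ are self-adjoint for it, and $\langle a,b\rangle_X=-\langle a^\vee,b\rangle_{J,H_s}$.
\end{enumerate}
\end{Prop}

Let $m$ be split, $i\le s$ and $r\ge1$. The points of $T_mh_i$ have conductors with $p$-part $p^i$, and those of $\bh_r$ have conductor $p^{s+r}$. Moreover $T_m(0)$ is supported at the cusp $0\neq\infty$. Hence $T_m\bc_i$ and $\bd_r$ are disjoint, and for $r\ge2$ the height (\ref{sequence}) decomposes as
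\begin{equation}\label{local}
S(r)=\sum_v\sum_mt_mS_v(m,r),\qquad
S_v(m,r)=\langle T_m\bc_s,\bd_r\rangle_v-\langle T_m\bc_{s-1},\bd_{r-1}\rangle_v .
\end{equation}

\subsection{Universal norms}

Property (c) will be combined with the following result, for which see \cite[\S4]{Maz}, \cite[Theorem 1]{LR}, or \cite{Sch}.

\begin{Prop}[Mazur]\label{norms}
Let $L/\Q_p$ be finite, and let $\mathcal G$ be a formal group of multiplicative type over its ring of integers. Assume that no eigenvalue of Frobenius on the character group of $\mathcal G$ is a root of unity. If $L_n$ are the layers of a ramified $\Z_p$-extension of $L$, then $\bigcap_n\Norm_{L_n/L}\,\mathcal G(L_n)$ has finite index in $\mathcal G(L)$.
\end{Prop}

By the Weil bound, the assumption on Frobenius holds when $\mathcal G$ is a summand of the formal group of an abelian variety with good reduction.

\section{Split primes away from $p$}\label{split section}

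\begin{Prop}\label{split}
Let $v$ lie above a prime $\ell\ne p$ which splits in $K$. Let $m$ be split, $i\le s$ and $r\ge1$. Then $\langle T_m\bc_i,\bd_r\rangle_v$ is zero if $\ell\nmid N$, and is $o(1)$ if $\ell\mid N$.
\end{Prop}

\begin{proof}
Suppose $\ell\nmid N$, and use the smooth model of $X$. The cusps $0$ and $\infty$ have distinct reductions, and CM points do not reduce to cusps. By Theorem \ref{classical}(a), reduction preserves the $p$-part of the conductor. So the two divisors remain disjoint in the special fiber, and the symbol vanishes.

Suppose $\ell\mid N$, and let $\fl$ be the prime of $K$ below $v$. Its Frobenius has infinite order in $\Gal(H_\infty/K)$. Otherwise some positive power of $\fl$ would have a generator in $\bigcap_k\co_k=\Z$, contrary to $\fl\ne\bar\fl$. The residue degree $\delta_r$ of $v$ in $H_{s+r}/H_s$ is therefore a power of $p$ which tends to infinity. Over $H_{s,v}$, the divisor $\bh_r$ is a sum of norms of points from the unramified extension of degree $\delta_r$. On a fixed regular model, every divisor thus meets the closure of $\bd_r=\bh_r-p^r(\infty)$ with multiplicity divisible by $\delta_r$. The denominator of $\widehat{T_m\bc_i}$ does not depend on $r$, so Proposition \ref{heights}(b) completes the proof.
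\end{proof}

\section{Nonsplit primes}\label{nonsplit section}

Fix a nonsplit prime $\ell$, let $\fl$ be the prime of $K$ above it, and let $W$ and $W_k$ be as in Theorem \ref{classical}. Moving $\fa$ in its class, we assume $\ell\nmid A$.

\subsection{From intersections to isogenies}

For $\tau\in\Gal(H_s/K)$, an isogeny $b:h_s^{\sigma\tau}\to h_s^\tau$ over $W_k$ is called \emph{unstable} if it does not map $Z(h_s^{\sigma\tau})$ into $Z(h_s^\tau)$. Let $I_\ell(M)$ be the number of triples $(\tau,k,b)$ in which $k\ge1$ and $b$ is unstable of degree $M$.

\begin{Prop}\label{isogenies}
If $m$ is split and $r\ge2$, then
$$
\sum_{v\mid\ell}S_v(m,r)=\tfrac12\log_p\N(\fl)\cdot\big(I_\ell(mp^r)-I_\ell(mp^{r-2})\big).
$$
\end{Prop}

\begin{proof}
The model $X_{/W}$ is smooth, and the cusps contribute nothing, as in Proposition \ref{split}. A place $v$ of residue degree $\delta$ over $\fl$ is induced by $\delta$ of the $K$-embeddings of $H_s$ into $W[1/\ell]$. Hence the left side equals
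$$
\log_p\N(\fl)\sum_\tau\Big((T_mh_s^\tau\cdot\bh_r^\tau)_W-(T_mh_{s-1}^\tau\cdot\bh_{r-1}^\tau)_W\Big).
$$

Fix $\tau$. Put $h'=h_s^{\sigma\tau}$ and $Z'=Z(h')$, and let $\varphi:h_s^\tau\to h_{s-1}^\tau$ be the quotient by $Z(h_s^\tau)$. Let $\mathcal I_k(M)$ and $\mathcal I^-_k(M)$ be the sets of isogenies over $W_k$ of degree $M$, from $h'$ to $h_s^\tau$ and to $h_{s-1}^\tau$ respectively, which are nonzero on $Z'$. The unstable isogenies form the subset $\mathcal I_k^\circ(M)\subset\mathcal I_k(M)$ defined by $\varphi b(Z')\ne0$.

Because $m$ is split, $\ell\nmid mp$, and the subgroup schemes of order dividing $mp^r$ are constant over $W$ and $W_k$. An element of $\mathcal I_k(mp^r)$ therefore factors uniquely as
$$
h'\to h'/Y\cong h_s^\tau/Y'\to h_s^\tau .
$$
Here $Y$ has order $p^r$ and does not contain $Z'$, $Y'$ has order $m$, and the last arrow is dual to the quotient map. The same applies to $\mathcal I_k^-(mp^{r-1})$. By (\ref{tower}) and Theorem \ref{classical}(d), the two intersection numbers are $\frac12\sum_k|\mathcal I_k(mp^r)|$ and $\frac12\sum_k|\mathcal I_k^-(mp^{r-1})|$. It remains to show, for $p^2\mid M$, that
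\begin{equation}\label{exclusion}
|\mathcal I_k^-(M/p)|=\big(|\mathcal I_k(M)|-|\mathcal I_k^\circ(M)|\big)+|\mathcal I_k^\circ(M/p^2)|.
\end{equation}

If $p\mid\deg b$ and $b(Z')\ne0$, then $b(Z')$ is the whole image of the $p$-torsion of $h'$. So for a $p$-isogeny $\psi$ with the same target, $b$ has the form $\psi b'$ if and only if $\psi^\vee b(Z')=0$. Now divide the elements $b_1\in\mathcal I_k^-(M/p)$ into two classes. Those with $\varphi^\vee b_1(Z')\neq0$ correspond bijectively, by $b=\varphi^\vee b_1$, to the $b\in\mathcal I_k(M)$ with $\varphi b(Z')=0$. Those with $\varphi^\vee b_1(Z')=0$ correspond bijectively, by $b_1=\varphi b_2$, to the $b_2\in\mathcal I_k^\circ(M/p^2)$. This proves (\ref{exclusion}).
\end{proof}

\subsection{Counting unstable isogenies}\label{count section}

\begin{Prop}\label{count}
If $M$ is prime to $N\ell$, then $\frac12\log_p\N(\fl)\cdot I_\ell(M)=u_\ell(M)$.
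\end{Prop}

\begin{proof}
\emph{Step 1: coordinates.} The level subgroup of $h_s$ is the $\fn$-torsion for an ideal $\fn$ with $\co/\fn\cong\Z/N\Z$, and $\fn$ is prime to $\bar\fn$. For each prime $q\ne\ell$, identify the $q$-adic Tate module of $h_s$ with $\co_q$. If $x$ is a finite idele of $K$ with $x_\ell=1$, let $h(x)$ be the curve over $W$ in the prime-to-$\ell$ isogeny class of $h_s$ with Tate modules $x_q\co_q$, equipped with its $\fn$-torsion. By the theory of complex multiplication, $h(x)$ is the conjugate of $h_s$ by the Artin symbol of $x^{-1}\co$. Choose such an idele $y$ with $y\co=\fa^{-1}$. The pairs $(h_s^{\sigma\tau},h_s^\tau)$ are then the pairs $(h(xy),h(x))$, where $x$ runs over a set of representatives for $\Pic(\co)$.

The endomorphism algebra of the reduction is $B=K\oplus Kj$, where $jz=\bar zj$ for $z\in K$. Write an element of $B$ as
$$
b=\theta^{-1}(a-\xi),\qquad a\in K,\quad \xi\in Kj,
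$$
and define the rational number $n\ge0$ by $\xi^2=-nNA$. As a quasi-isogeny from $h(xy)$ to $h(x)$ over $W_1$, the element $b$ has degree $\Nrd(b)/A$. So it has degree $M$ exactly when
\begin{equation}\label{degree}
\N(a)=A\,(M|\Delta|-nN).
\end{equation}

\emph{Step 2: the conditions at $q\neq\ell$.} The element $\xi$ acts on $K_q$ by $z\mapsto\xi_q\bar z$, for some $\xi_q\in K_q$ of norm $\xi^2$. Hence $x_q^{-1}bx_qy_q$ is the map
\begin{equation}\label{map}
z\mapsto\theta^{-1}(a'z-\xi'\bar z),\qquad\text{where}\quad a'=ay_q,\quad \xi'=\xi_q\bar y_q\,\bar x_q/x_q .
\end{equation}
We need this map to preserve $\co_q$ and $\fn^{-1}\co_q$. It sends $1$ to $\theta^{-1}(a'-\xi')$ and $\omega$ to $a'+\bar\omega\theta^{-1}(a'-\xi')$. So it preserves $\co_q$ exactly when $a'\in\co_q$ and $a'-\xi'\in\theta\co_q$. For $q\mid N$ the element $\theta$ is a unit, and the map then preserves $\fn^{-1}\co_q$ exactly when $\xi'\in\bar\fn\co_q$. The conditions at $q$ are therefore $a\in\fa\co_q$ and
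\begin{equation}\label{star}
\xi'\in\bar\fn\co_q,\qquad \xi'\equiv a'\pmod{\theta\co_q}.
\end{equation}
Since $A\N(y_q)$ is a unit, they imply $n\in\Z_q$.

At $q=p$ both subgroups $Z$ correspond to the subgroup of $K_p/\co_p$ generated by $\theta/p$, and (\ref{map}) sends $\theta/p$ to $(a'+\xi')/p$. So $b$ is unstable exactly when $a'+\xi'$ lies outside the maximal ideal $p\Z_p+\theta\Z_p$ of $\co_p$. By (\ref{star}) this means that $a'$ is a unit, and by (\ref{degree}) that $p\nmid n$.

\emph{Step 3: the condition at $\ell$.} As $K_\ell/\Q_\ell$ is at most tamely ramified, the maximal order is $R=\co_\ell\oplus(R\cap K_\ell j)$. Thus $b\in R$ forces $a\in\co_\ell$ and $n\in\Z_\ell$. Altogether, an unstable isogeny of degree $M$ determines an integer $n>0$ prime to $p$ and a solution $a\in\fa$ of (\ref{degree}). For given $n$, the map $a\mapsto a\fa^{-1}$ shows that there are $2r_\fa(M|\Delta|-nN)$ such solutions.

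Fix such a pair $(n,a)$. We have $(j^2,D)_q=-1$ exactly at $\ell$ and $\infty$. By the Hasse norm theorem, $Kj$ therefore contains an element $\xi$ with $\xi^2=-nNA$ if and only if $\Diff(n)=\{\ell\}$. Assume this. Then $\ell\mid n$ by Lemma \ref{factor}, so both components of $b$ lie in $R$. By Theorem \ref{classical}(c), $b$ lifts to $W_k$ exactly when $\theta^{-1}\xi\in\pi^{k-1}R$. Taking reduced norms, this says
$$
\ord_\ell(n/D)\ge(k-1)\,\ord_\ell\N(\fl),\qquad\text{that is,}\qquad k\le\nu_\ell(n).
$$

\emph{Step 4: the number of pairs $(x,\xi)$.} Keep $(n,a)$ fixed. The conditions (\ref{star}), for $q\ne\ell$, make sense for every finite idele $x$. If $w\in\co_q^\times$, then $\bar w/w$ is a unit congruent to $1$ modulo $\theta$. So the conditions depend only on the class of $x$ in
$$
\cT=\bigoplus_q\cT_q,\qquad \cT_q=K_q^\times/\Q_q^\times\co_q^\times .
$$
The group $K^\times/\Q^\times$ acts on the solutions $(x,\xi)$ by $\gamma(x,\xi)=(\gamma x,\gamma\bar\gamma^{-1}\xi)$. Its action on $\cT$ has quotient $\Pic(\co)$, and is free because $\co^\times=\{\pm1\}$. Its action on the set of $\xi$ with $\xi^2=-nNA$ is simply transitive, by Hilbert's Theorem 90. Counting orbits in two ways, we see that the number of solutions with $x$ among our representatives equals the number of solutions $x\in\cT$ for one fixed $\xi$.

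The latter number is a product over primes, and the factor at $\ell$ is $|\cT_\ell|$. For $q\ne\ell$, the map $x_q\mapsto\xi'$ identifies $\cT_q$ with the set of elements of $K_q$ of norm $\beta=-nNA\,\N(y_q)$, taken modulo the group $U_q=\{\bar w/w: w\in\co_q^\times\}$. By (\ref{degree}), $\beta\equiv\N(a')\pmod{\Delta\Z_q}$. We claim that exactly $w_q(n)$ of these classes satisfy (\ref{star}).
\begin{enumerate}
\item Suppose $q\nmid\Delta$. The congruence in (\ref{star}) is automatic, the norm is surjective on units, and $U_q$ is its kernel on units. So we are counting the integral ideals $\xi'\bar\fn^{-1}\co_q$ of norm $n\Z_q$. There are $\ord_q(n)+1$ of them if $q$ splits. There is one if $q$ is inert, since then $\ord_q(n)$ is even.

\item Suppose $q\mid\Delta$ and $q\nmid n$. Then $q$ is odd and $a'$ is a unit. We have $\beta/\N(a')=e^2$ for some $e\in1+\Delta\Z_q$, and $\xi'=ea'$ is a solution. The ratio $z$ of two solutions has norm $1$ and is congruent to $1$ modulo $\theta$. Hence $w=1+\bar z$ is a unit with $\bar w/w=z$, and there is one class.

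\item Suppose $q\mid\Delta$ and $q\mid n$. Then $q\mid D$, and $\theta$ is a uniformizer of $K_q$ which divides $a'$ and every $\xi'$. Both elements of $\cT_q$ are solutions.
\end{enumerate}
This proves the claim, and so
$$
I_\ell(M)=\sum_{\substack{n>0,\ p\nmid n\\ \Diff(n)=\{\ell\}}}
2r_\fa(M|\Delta|-nN)\cdot\nu_\ell(n)\cdot|\cT_\ell|\prod_{q\ne\ell}w_q(n).
$$
Finally $|\cT_\ell|$ is the ramification index of $\ell$ in $K$, so $|\cT_\ell|\log_p\N(\fl)=2\log_p\ell$. The proposition now follows from Lemma \ref{factor}.
\end{proof}

\section{Primes above $p$}\label{p section}

Call a sequence in $\cB$ \emph{nearly finite} if it differs by $o(1)$ from a sequence which takes finitely many values. This property is preserved by linear combinations and by shifts of the index.

\begin{Prop}\label{at p}
For $v\mid p$ and $i\le s$, the sequence $r\mapsto\langle\bt\bc_i,\bd_r\rangle_v$ is nearly finite.
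\end{Prop}

Put $L=H_{s,v}$, and let $F_r$ be the completion of $H_{s+r}$ above $v$. Then $\bh_r$ is the norm of a point $P_r\in X(F_r)$. All the fields $F_r$ have the same finite residue field, so the $P_r$ have only finitely many reductions. It therefore suffices to show that the sequence is Cauchy along any infinite set $\cR$ of indices on which the reduction is a constant point $\bar P$. Fix such a set.

Let $C$ be a $\cB$-linear combination of divisors of degree zero on $X_{/L}$ which avoid $\infty$. It is disjoint from $\bd_r$ for large $r$, and we put
$$
\|C\|=\limsup_{r,r'\in\cR,\ r,r'\to\infty}\big|\langle C,\bd_r-\bd_{r'}\rangle_v\big| .
$$
This is finite by Proposition \ref{heights}(c) with $n=0$, and it is a seminorm. We must show that $\|\bt\bc_i\|=0$.

\begin{Lem}\label{principal}
If $g\in L(X)^\times$ has no zero or pole at $\infty$, then $\|\mathrm{div}\,g\|=0$.
\end{Lem}

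\begin{proof}
Let $\Lambda$ be the ring of integers of the completed maximal unramified extension of $L$. The point $\bar P$ is ordinary with endomorphism ring $\co_K$, and its universal deformation gives a map from $\mathrm{Spec}\,\Lambda[[T]]$ to the smooth model of $X$. In the notation of Theorem \ref{classical}(b), the order $\co_{s+r}\subset\co_K$ is defined by $a_1\equiv a_2\pmod{p^{s+r}}$. Hence for $r\in\cR$ the point $P_r$ is given by $T=\zeta_r-1$, where $\zeta_r$ is a root of unity of exact order $p^{s+r}$.

Pull $g$ back to a quotient of two nonzero elements of $\Lambda[[T]]$. After multiplying $g$ by a power of a uniformizer of $L$, Weierstrass preparation expresses it as a unit times a quotient of distinguished polynomials. Since $|\zeta_r-1|\to1$, there is an integer $\lambda$ such that $|g(P_r)|=|\zeta_r-1|^\lambda$ for all large $r\in\cR$. For such $r$,
$$
|g(\bh_r)|=|\zeta_r-1|^{\lambda p^r}=|p|^{\lambda/(p^s-p^{s-1})}
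$$
does not depend on $r$.

For large $r\le r'$ in $\cR$, the ratio $g(\bh_r)/g(\bh_{r'})$ is thus a unit of $L$, and it is a norm from $F_r$. Since $p$ splits in $K$, the extension $F_r/\Q_p$ is abelian, and its ramification index is divisible by $p^r$. By local class field theory, the norms of units of $F_r$ form a subgroup of $\Z_p^\times$ of index divisible by $p^r$. Their logarithms lie in $p^r\Z_p$. By Proposition \ref{heights}(a),
$$
\langle\mathrm{div}\,g,\bd_r-\bd_{r'}\rangle_v
=\rho_v\big(g(\bh_r)/g(\bh_{r'})\big)-(p^r-p^{r'})\rho_v(g(\infty))
$$
therefore lies in $p^r\Z_p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{at p}]
Every point of $J(L)$ or $J(L_n)$ is represented by a divisor over the same field which avoids $\infty$. By the lemma, the seminorm descends to $J(L)\otimes_\Z\cB$. By Proposition \ref{heights}(c) it is bounded on $J(L)$, and vanishes on any point which is a norm from every $L_n$.

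Let $\hat J$ be the formal group of $J$, so that $\hat J(L)$ is a $\Z_p$-module of finite index in $J(L)$. For $P\in\hat J(L)$ and $a\in\Z_p$, the element $aP\otimes1-P\otimes a$ is unchanged when an integer is added to $a$. We may thus take $a\in p^n\Z_p$ with $n$ arbitrarily large, and boundedness shows that this element has seminorm zero. The seminorm therefore descends further to $\hat J(L)\otimes_{\Z_p}\cB$.

Let $e=\lim T_p^{k!}\in\End(J)\otimes\Z_p$. In characteristic $p$, the operator $T_p$ is the sum of Frobenius and Verschiebung, so $e$ kills the local-local part of the $p$-divisible group. Hence $e\hat J$ is of multiplicative type. By Proposition \ref{norms}, the seminorm vanishes on $e\hat J(L)\otimes_{\Z_p}\cB$. This space contains the image of $\bt\bc_i$, on which $T_p$ acts by the unit $a_p(f)$.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{A}]
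Suppose first that $s>0$, and fix $\sigma$. We evaluate $S(r)$ in two ways.

Let $\bd_{r,f}\in J(H_s)_f$ be the $f$-component of $\bd_r$. The relation $\Norm_{H_{s+r}/H_s}z_{s+r}=z_s$ gives $\bd_{r,f}=\alpha^{s+r}z_s^\sigma+p\alpha^{-1}\bd_{r-1,f}$ for $r\ge1$. Iterating,
$$
\bd_{r,f}=\frac{\alpha^{s+r}}{1-p\alpha^{-2}}\,z_s^\sigma+o(1)
$$
in the finite-dimensional space $J(H_s)_f$. The class of $(0)-(\infty)$ is torsion, so $\bt\bc_i$ has class $h_{i,f}$. Since $\bt$ is self-adjoint and $h_{s,f}-\alpha^{-1}h_{s-1,f}=\alpha^sz_s$, we find
\begin{equation}\label{global}
S(r)=\frac{\alpha^{r+2s}}{1-p\alpha^{-2}}\,\langle z_s,z_s^\sigma\rangle_X+o(1).
\end{equation}

On the other hand, by Propositions \ref{split}, \ref{isogenies} and \ref{count}, the places $v\nmid Np$ contribute $\sum_mt_m\big(u(mp^r)-u(mp^{r-2})\big)$ to (\ref{local}). By (\ref{u def}) and (\ref{limit}) this equals
\begin{equation}\label{good}
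-\alpha^{r+2s}(1-\alpha^{-2})\,l_f(G_{\sigma\kappa_s})+o(1)
=-\frac{\alpha^{r+2s}}{1-p\alpha^{-2}}\,L_f(G_{\sigma\kappa_s})+o(1).
\end{equation}
The finitely many places $v\mid Np$ contribute a nearly finite sequence, by Propositions \ref{split} and \ref{at p}. Subtracting (\ref{good}) from (\ref{global}), we conclude that $\alpha^r\mathcal E$ is nearly finite, where
$$
\mathcal E=\frac{\alpha^{2s}}{1-p\alpha^{-2}}\big(\langle z_s,z_s^\sigma\rangle_X+L_f(G_{\sigma\kappa_s})\big).
$$
A nearly finite sequence has finitely many limit points, and every $\alpha^k\mathcal E=\lim_n\alpha^{k+n!}\mathcal E$ is a limit point. But $\alpha$ has complex absolute value $\sqrt p$, so it is not a root of unity. Hence $\mathcal E=0$.

By Proposition \ref{heights}(d) this says $\langle z_s^\vee,z_s^\sigma\rangle_{J,H_s}=L_f(G_{\sigma\kappa_s})$. Multiply by $\eta(\sigma)$ and sum over $\sigma$. Since $\kappa_s^2=1$, formula (\ref{derivative}) gives the theorem for $s>0$.

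For $s=0$, apply the case $s=1$ to the inflation of $\eta$. The left side is unchanged. So is the right side, because the sum of $\langle z_1^\vee,z_1^{\sigma'}\rangle_{J,H_1}$ over the lifts $\sigma'$ of $\sigma\in\Gal(H_0/K)$ is $\langle z_1^\vee,z_0^\sigma\rangle_{J,H_1}=\langle z_0^\vee,z_0^\sigma\rangle_{J,H_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We claim that $\langle\phi^*C,C'\rangle_v=\langle C,\phi_*C'\rangle_v$ at every place $v$ of $H_s$, for a divisor $C$ on $E$ and a zero-cycle $C'$ on $J$, both of degree zero. For $v\nmid p$ this is Proposition \ref{heights}(b). For $v\mid p$, fix $C'$. By Proposition \ref{heights}(a) the difference of the two sides defines a homomorphism $E^\vee(H_{s,v})\to\Q_p$, and by Proposition \ref{heights}(c) it kills the universal norms. As $E$ is ordinary, these have finite index by Proposition \ref{norms}, and the claim follows.

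Summing over $v$ gives $\langle y_s^\vee,y_s^\sigma\rangle_{E,H_s}=\langle z_s^\vee,z_s^\sigma\rangle_{J,H_s}$. By Theorem \ref{A}, the element $\sum_\sigma\langle y_s^\vee,y_s^\sigma\rangle_{E,H_s}\cdot\sigma$ is then the image of $\kappa\log_p(\gamma_0)\cL_{f,1}$ in $\Q_p[\Gal(H_s/K)]$ for every $s$. The inverse limit thus exists in $\Z_p[[\Gal(H_\infty/K)]]\otimes\Q_p$ and has the stated value.
\end{proof}

\end{document}
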